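\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Partial Rigidity of CR Embeddings into Hyperquadrics by Restriction to Segre Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ebenfelt and Shroff: a transversal holomorphic map from a Levi-nondegenerate hypersurface of low CR complexity into a hyperquadric, with small signature difference, takes its values in a plane of dimension bounded independently of the target dimension. We show that two such embeddings induce defining functions whose quotient is, up to sign, the squared modulus of a holomorphic function. A count of eigenvalues gives this on each Segre variety, and three Segre varieties through each point give it everywhere. Two of the numerical hypotheses of the original theorem turn out to be unnecessary.
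\end{abstract}

\section{Introduction}

Holomorphic maps that carry one real hypersurface into another are scarce, as has been known since Poincar\'e's work on the sphere in $\mathbb{C}^2$. When the target is a sphere, rigidity requires a bound on the codimension \cite{Fa,Hu,EHZ}. Baouendi and Huang \cite{BH} found that no such bound is needed for maps between hyperquadrics of the same positive signature. In positive signature two other quantities matter. One is the difference between the signatures of target and source. The other is the CR complexity of the source, that is, the least CR codimension in which it embeds into a hyperquadric of its own signature.

Baouendi, Ebenfelt and Huang treated low complexity with equal signatures in \cite{BEH1}, and hyperquadric sources with small signature difference in \cite{BEH2}. Ebenfelt and Shroff \cite{ES} allowed both quantities to be positive. Their proof uses the Chern--Moser and Tanaka--Webster connections, a moving frame theorem for degenerate maps, and a double induction over the covariant derivatives of two second fundamental forms. Gao and Ng \cite{GN} later gave a much simpler treatment of hyperquadric sources. It relies on the linear subspaces contained in the source, which a general hypersurface lacks, and on a hyperplane restriction theorem. Here we prove the full theorem of \cite{ES} from the law of inertia, the implicit function theorem and the identity theorem. There are no connections, normal forms or inductions, and no result of the papers cited is assumed.

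A \emph{Hermitian space} $E$ is a finite-dimensional complex vector space with a Hermitian form $\langle\cdot,\cdot\rangle$, possibly indefinite or degenerate, and $-E$ is the same space with the opposite form. We write $\nu_-$ and $\nu_+$ for the numbers of negative and positive eigenvalues of a form, and call $\sigma=\min(\nu_-,\nu_+)$ its \emph{signature}. The signature of a Levi-nondegenerate hypersurface is that of its Levi form. For $0\le l\le N/2$, let $V^N_l$ be $\mathbb{C}^{N+2}$ with the form
\[
\langle Z,Z\rangle=-|Z_0|^2-\dots-|Z_l|^2+|Z_{l+1}|^2+\dots+|Z_{N+1}|^2 .
\]
Its null lines make up the hyperquadric $Q^N_l\subset\mathbb{CP}^{N+1}$, of signature $l$.

Our first theorem compares the defining functions that come from two embeddings.

\begin{theorem}\label{quotient}
Let $M\subset\mathbb{C}^{n+1}$ be a Levi-nondegenerate hypersurface of signature $l$ through $0$. Let $F$ and $F_0$ be germs at $0$ of holomorphic maps into nondegenerate Hermitian spaces $V$ and $V_0$. Suppose that $\rho=\langle F_0,F_0\rangle$ is a defining function for $M$, and that $\langle F,F\rangle=a\rho$ with $a$ real-analytic and positive. If the orthogonal sum $W=V\oplus(-V_0)$ satisfies
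\begin{equation}\label{hyp}
\sigma(W)<n+2+l,
\end{equation}
then $a=|h|^2$ for a holomorphic function $h$ near $0$.
\end{theorem}

The conclusion says that the values of $(F,hF_0)$ span an isotropic subspace of $W$. Bounding the dimension of this subspace gives the main theorem. Transversality and sides are recalled in section 3.

\begin{theorem}\label{main}
Let $M\subset\mathbb{C}^{n+1}$ be a smooth connected Levi-nondegenerate hypersurface of signature $l$, and let $U$ be a connected open set containing $M$. Let $f_0:U\to\mathbb{CP}^{N_0+1}$ and $f:U\to\mathbb{CP}^{N+1}$ be holomorphic maps that send $M$ into $Q^{N_0}_l$ and $Q^N_{l'}$ respectively, and are CR transversal along $M$.
\begin{description}
\item[(a)] Suppose that $l=n/2$ or that $f$ is side preserving. Then $l'\ge l$ and $N-l'\ge n-l$. Under either of the conditions
\begin{description}
\item[(i)] $(N_0-n)+(l'-l)<l$,
\item[(ii)] $(N-l')-(n-l)<l$,
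\end{description}
the image $f(U)$ lies in a complex plane of dimension at most
\[
(N_0+1)+\min\bigl(l'-l,\ (N-l')-(n-l)\bigr).
\]
\item[(b)] Suppose that $f$ is side reversing. Then $N-l'\ge l$ and $l'\ge n-l$. If $l'<n$, the image $f(U)$ lies in a complex plane of dimension at most $(N_0+1)+(l'+l-n)$.
\end{description}
\end{theorem}

\begin{remark}
This is Theorem 1.2 of \cite{ES} with two hypotheses removed. There, (ii) also requires $(N_0-n)+\min(l'-l,(N-l')-(n-l))<n$, and (b) also requires $(N_0-n)+(l'+l-n)<n$. Our proof gives the bound \eqref{bound} below, which can be smaller than the one stated. The auxiliary Theorems 1.1 and 6.1 of \cite{ES} are neither used nor reproved.
\end{remark}

\begin{remark}
A map of Whitney type shows that \eqref{hyp} and (i) must be strict; compare \cite{BEH2}. Take $M=Q^n_l$ in the chart $Z_0=1$, with $F_0(z)=(1,z)$ and $a=1+|z_{n+1}|^2$. After one cancellation, $a\rho$ is a signed sum of the squared moduli of $2n+2$ distinct monomials, with $2l+1$ minus signs. These monomials define a transversal map into $Q^{2n}_{2l}$ for which equality holds in \eqref{hyp} and in (i). Its image lies in no hyperplane, and $\log a$ is not pluriharmonic.
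\end{remark}

\begin{remark}
Several of the ingredients come from earlier work. Lemma \ref{vanish} is a version of a lemma of Baouendi and Huang \cite{BH}, quoted as Lemma 2.2 in \cite{ES}; our proof of it begins with a factorization used in \cite{BER}. Dimension counts along Segre varieties appear in \cite{Fa,GN} and, for general sources, in \cite{Za}. Isotropic spaces spanned by Taylor coefficients appear in \cite{BER,HZZ}. The normalization \eqref{hp} is that of Calabi's diastasis \cite{Ca}, and letting its base point vary follows \cite{Hu}. Comparing two embeddings by a difference of forms is familiar from isometric rigidity \cite{Mo}, and the polarization in section 5 is standard \cite{Ca,DA}. For maps between hyperquadrics, $a=|h|^2$ means that the map is an isometry of indefinite hyperbolic spaces, a property characterized in \cite{HLTX}. What is added here is the direct argument of section 4.
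\end{remark}

\section{Two Lemmas on Hermitian Forms}

The numbers $\nu_-$ and $\nu_+$ are the largest dimensions of negative and positive definite subspaces. Hence they cannot increase when a form is pulled back by a linear map, and cannot decrease under a small perturbation of the form. A subspace is \emph{isotropic} if the form vanishes on it.

\begin{lemma}\label{isotropic}
If $J$ is an isotropic subspace of a nondegenerate Hermitian space $W$, then $\sigma(J^\perp)\le\sigma(W)-\dim J$. In particular $\dim J\le\sigma(W)$.
\end{lemma}

\begin{proof}
Let $E\subset J^\perp$ be positive definite. Then $E\cap J=0$ and $E\oplus J$ is positive semidefinite, so it meets every negative definite subspace trivially. Thus $\dim E+\dim J\le\dim W-\nu_-(W)=\nu_+(W)$. The same holds with the signs exchanged.
\end{proof}

For a smooth real function $u$ on an open subset of $\mathbb{C}^d$, let $H_u(X)=\sum u_{z_j\bar z_k}X_j\bar X_k$ be its complex Hessian. At each point we also have the \emph{bordered Hessian}, the Hermitian form on $\mathbb{C}\times\mathbb{C}^d$ given by
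\[
B_u(t,X)=u|t|^2+2\operatorname{Re}\bigl(\bar t\,\partial u(X)\bigr)+H_u(X).
\]
Let $G$ be a holomorphic map into a Hermitian space and let $c$ be a smooth positive function. The product and chain rules give
\begin{align}
B_{\langle G,G\rangle}(t,X)&=\langle tG+dG(X),\,tG+dG(X)\rangle, \label{gram}\\
B_{cu}(t,X)&=c\,B_u\bigl(t+(\partial\log c)(X),\,X\bigr) &&\text{where } u=0, \label{unit}\\
B_u(t,X)&=u\,\bigl(|t+(\partial\log u)(X)|^2+H_{\log u}(X)\bigr) &&\text{where } u>0. \label{log}
\end{align}

\begin{lemma}\label{vanish}
Let $r(\zeta)=\mathcal{L}(\zeta)+O(|\zeta|^3)$ be a real-valued real-analytic function near $0\in\mathbb{C}^n$, where $\mathcal{L}$ is a nondegenerate Hermitian form of signature $l$. Let $G$ be a germ at $0$ of a holomorphic map into a Hermitian space $E$, possibly degenerate, with $\sigma(E)<l$. If $K=\langle G,G\rangle$ vanishes on $\{r=0\}$, then $K\equiv0$.
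\end{lemma}

\begin{proof}
At the origin $B_r(t,X)=\mathcal{L}(X)$. We may therefore work in a ball on which $\sigma(B_r)\ge l$, and on which $dr\neq0$ except at the center. Since $l\ge1$, the function $r$ takes both signs on the punctured ball, and so has a zero $x\ne0$.

Suppose that $K\not\equiv0$. Near $x$, use $r$ as a real-analytic coordinate and expand $K$ in powers of $r$. Move $x$ along $\{r=0\}$ to a point where the first coefficient that is not identically zero does not vanish. Near this point
\[
K=\pm s^k,\qquad\text{with } k\ge1,\quad s=cr,\quad c>0 .
\]
By \eqref{unit} we have $\sigma(B_s)\ge l$ at $x$, and hence at a nearby point $y$ with $s(y)>0$. Since $H_{\log s^k}=kH_{\log s}$, formula \eqref{log} shows that $B_{s^k}$ and $B_s$ have the same signature at $y$. Thus $\sigma(B_K)\ge l$ at $y$. But \eqref{gram} gives $\sigma(B_K)\le\sigma(E)<l$, a contradiction.
\end{proof}

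\section{Preliminaries}

Let $M\subset\mathbb{C}^{n+1}$ be a Levi-nondegenerate hypersurface of signature $l$ through $0$, with defining function $\rho$. At a point of $M$, the Levi form $\mathcal{L}$ is the restriction of $H_\rho$ to $\ker\partial\rho$. If $\partial\rho(T)=1$, then $B_\rho$ has one eigenvalue of each sign on the plane spanned by $(1,0)$ and $(0,T)$. The orthogonal complement of this plane is a complement of $(1,0)$ in $(1,0)^\perp=\mathbb{C}\times\ker\partial\rho$, where $B_\rho(t,X)=\mathcal{L}(X)$. Hence, at points of $M$,
\begin{equation}\label{border}
B_\rho\text{ is nondegenerate and }\ \nu_\pm(B_\rho)=\nu_\pm(\mathcal{L})+1 .
\end{equation}

Let $f_0$ and $f$ be as in Theorem \ref{main}, and choose nonvanishing holomorphic lifts $F_0$ and $F$ near $0$, with values in $V_0=V^{N_0}_l$ and $V^N_{l'}$. \emph{CR transversality} means that $\langle F_0,F_0\rangle$ and $\langle F,F\rangle$, which vanish on $M$, have nonzero differentials there. So we may take $\rho=\langle F_0,F_0\rangle$, which is real-analytic, and write
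\begin{equation}\label{eps}
\langle F,F\rangle=\varepsilon a\rho,\qquad \varepsilon=\pm1,\quad a>0\text{ real-analytic}.
\end{equation}
By \eqref{gram}, $\nu_-(B_\rho)\le\nu_-(V_0)=l+1$. The Levi form of $\rho$ therefore has at most $l$, and so exactly $l$, negative eigenvalues. With \eqref{unit} this gives, at points of $M$,
\begin{equation}\label{inertia}
\nu_-(B_\rho)=\nu_-(B_{a\rho})=l+1,\qquad \nu_+(B_\rho)=\nu_+(B_{a\rho})=n-l+1 .
\end{equation}
The map $f$ is \emph{side preserving} if $\varepsilon=1$ and \emph{side reversing} if $\varepsilon=-1$. This agrees with the definition by contact forms in \cite{ES}, since $i\bar\partial\langle F,F\rangle=\varepsilon a\,i\bar\partial\rho$ on $M$.

We turn to Segre varieties, in the setting of Theorem \ref{quotient}. For a real-valued real-analytic function $u$, let $u(z,\bar w)$ be its polarization. It is holomorphic in $(z,\bar w)$, and its complex conjugate is $u(w,\bar z)$. We may assume that $\rho_{z_{n+1}}(0)\ne0$. By the implicit function theorem, there are a polydisc $\Omega=\Omega'\times\Omega''\subset\mathbb{C}^n\times\mathbb{C}$ about $0$ and a neighborhood $\Omega_1\subset\Omega$ of $0$ with the following properties. The maps $F$ and $F_0$ are defined on $\Omega$; the functions $a(z,\bar w)$ and $\rho_{z_{n+1}}(z,\bar w)$ are defined and have no zeros on $\Omega\times\Omega$; and for $p\in\Omega_1$ the \emph{Segre variety}
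\[
S_p=\{z\in\Omega:\ \rho(z,\bar p)=0\}
\]
is a holomorphic graph over $\Omega'$. In particular $S_p$ is connected. For $z,p\in\Omega_1$ we have $z\in S_p$ if and only if $p\in S_z$, and in that case $T_zS_p$ is the kernel of the covector
\[
\lambda(z,p)=\sum_j\rho_{z_j}(z,\bar p)\,dz_j .
\]

If $p\in M\cap\Omega_1$, then $p\in S_p$ and $T_pS_p=\ker\partial\rho(p)$. On $S_p\times S_p$ the function $\rho(z,\bar w)$ vanishes when $z=p$ and when $w=p$. So in holomorphic coordinates $\zeta$ on $S_p$ centered at $p$, the Taylor series of $\rho|_{S_p}$ has no purely holomorphic or antiholomorphic terms, and
\begin{equation}\label{cone}
\rho|_{S_p}=\mathcal{L}(\zeta)+O(|\zeta|^3),
\end{equation}
where $\mathcal{L}$ is the Levi form at $p$.

\begin{lemma}\label{three}
Suppose that $l\ge1$. For every $z\in\mathbb{C}^{n+1}$ close to $0$ there are $p_1,p_2,p_3\in M\cap\Omega_1$ such that $z\in S_{p_i}$ for each $i$ and the covectors $\lambda(z,p_i)$ are linearly independent.
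\end{lemma}

\begin{proof}
Define $\gamma_z:S_z\to\mathbb{CP}^n$ by $\gamma_z(p)=[\lambda(z,p)]$. The differential of $\gamma_0$ at $0$ sends $Y\in\ker\partial\rho(0)$ to $\sum\rho_{z_j\bar z_k}(0)\bar Y_k\,dz_j$ modulo $\partial\rho(0)$. It is injective because the Levi form is nondegenerate. By \eqref{cone}, as in the proof of Lemma \ref{vanish}, the function $\rho|_{S_0}$ has noncritical zeros arbitrarily close to $0$. So there is a point $x\in\Omega_1$ at which $S_0$ meets $M$ transversally and $\gamma_0$ is an immersion.

Both properties are stable under perturbation. For $z$ close to $0$, the part of $S_z\cap M$ near $x$ is therefore a nonempty manifold of real dimension $2n-1$, immersed by $\gamma_z$. As $n\ge2l\ge2$, this dimension is at least $3$. The image cannot lie in a projective line, which has real dimension $2$, so it contains three noncollinear points.
\end{proof}

\section{Proof of Theorem 1.1}

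We first show that $\log a$ is pluriharmonic on $S_p$ for each $p\in M\cap\Omega_1$. Put
\begin{equation}\label{hp}
h_p(z)=\frac{a(z,\bar p)}{\sqrt{a(p,\bar p)}},\qquad b(z,\bar w)=a(z,\bar w)-h_p(z)\overline{h_p(w)} .
\end{equation}
Then $b(z,\bar w)$ vanishes when $z=p$ and when $w=p$. The holomorphic map $G=(F,h_pF_0):\Omega\to W$ satisfies
\begin{equation}\label{kernel}
\langle G(z),G(w)\rangle=b(z,\bar w)\,\rho(z,\bar w).
\end{equation}
Consider the span of its first jet at $p$,
\[
J=\{\,tG(p)+dG_p(X):\ t\in\mathbb{C},\ X\in\mathbb{C}^{n+1}\}\subset W .
\]
It has three properties.
\begin{enumerate}
\item \emph{$J$ has dimension $n+2$.} If $tG(p)+dG_p(X)=0$, then $tF(p)+dF_p(X)=0$. By \eqref{gram}, $(t,X)$ lies in the kernel of $B_{a\rho}$ at $p$. This kernel is zero, by \eqref{border} for the defining function $a\rho$.
\item \emph{$J$ is isotropic.} We have $b(z,\bar z)=O(|z-p|^2)$ and $\rho(p)=0$. Hence $\langle G,G\rangle=O(|z-p|^3)$, and the form \eqref{gram} vanishes at $p$.
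\item \emph{$G(S_p)\subset J^\perp$.} Fix $z\in S_p$. Both factors on the right of \eqref{kernel} vanish at $w=p$. So $\langle G(z),G(w)\rangle$ and its first derivatives in $\bar w$ vanish at $w=p$, which says that $G(z)\perp J$.
\end{enumerate}
By Lemma \ref{isotropic} and \eqref{hyp},
\[
0\le\sigma(J^\perp)\le\sigma(W)-(n+2)<l .
\]
In view of \eqref{cone}, Lemma \ref{vanish} applies to $G:S_p\to J^\perp$ with $r=\rho|_{S_p}$. It shows that $b\rho=0$ on $S_p$ near $p$. Since $\rho|_{S_p}\not\equiv0$ and $S_p$ is connected, the identity theorem gives $b=0$ on $S_p$. Thus $a=|h_p|^2$ on $S_p$, and
\begin{equation}\label{flat}
H_{\log a}\text{ vanishes on }T_zS_p\qquad\text{for all }p\in M\cap\Omega_1,\ z\in S_p .
\end{equation}

Now fix $z\in\mathbb{C}^{n+1}$ close to $0$. We have just seen that $l\ge1$, so Lemma \ref{three} provides points $p_1,p_2,p_3$. Complete the three covectors $\lambda(z,p_i)$ to a basis, and let $e_1,\dots,e_{n+1}$ be the dual basis. Given $j$ and $k$, choose $i\in\{1,2,3\}$ different from both. Then $e_j$ and $e_k$ lie in $T_zS_{p_i}$, so by \eqref{flat} the $(j,k)$ entry of $H_{\log a}$ at $z$ is zero. Hence $\log a$ is pluriharmonic near $0$. Writing $\log a=2\operatorname{Re}g$ with $g$ holomorphic, we take $h=e^g$. \qed

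\section{Proof of Theorem 1.2}

Assume that $0\in M$, choose $F_0$, $F$, $\varepsilon$ and $a$ as in \eqref{eps}, and regard $F$ as a map into $V=\varepsilon V^N_{l'}$. For the form of $V$ we have $\langle F,F\rangle=a\rho$. By \eqref{gram} and \eqref{inertia}, the integers
\[
m=N_0-n,\qquad d_-=\nu_-(V)-(l+1),\qquad d_+=\nu_+(V)-(n-l+1)
\]
are nonnegative. The space $W=V\oplus(-V_0)$ has
\[
\nu_-(W)=n+2+m+d_-,\qquad \nu_+(W)=n+2+d_+ ,
\]
so that \eqref{hyp} is equivalent to
\begin{equation}\label{small}
\min(m+d_-,\,d_+)<l .
\end{equation}

Suppose that \eqref{small} holds. By Theorem \ref{quotient}, $a=|h|^2$, and $G=(F,hF_0)$ satisfies $\langle G,G\rangle\equiv0$ near $0$. Polarizing, we get $\langle G(z),G(w)\rangle\equiv0$, so the values of $G$ span an isotropic subspace of $W$. Its dimension is at most $\sigma(W)$ by Lemma \ref{isotropic}, and its projection to $V$ contains the values of $F$. Hence $f$ maps a neighborhood of $0$ into a complex plane $P$ with
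\begin{equation}\label{bound}
\dim P\le n+1+\min(m+d_-,\,d_+).
\end{equation}
In particular $\dim P\le(N_0+1)+\min(d_-,d_+)$. Since $U$ is connected, $f(U)\subset P$.

It remains to read off $d_\pm$ in each case. If $\varepsilon=1$, then
\[
d_-=l'-l,\qquad d_+=(N-l')-(n-l).
\]
Their nonnegativity gives the two inequalities in (a), and \eqref{small} says exactly that (i) or (ii) holds. This proves (a) for $\varepsilon=1$. If $\varepsilon=-1$, then
\[
d_-=N-l'-l,\qquad d_+=l'+l-n .
\]
Their nonnegativity gives the two inequalities in (b), and $l'<n$ means $d_+<l$. This proves (b). When $l'=N/2$ the two pairs of formulas coincide, so the convention for sides does not matter in that case.

Finally, (a) includes the case $l=n/2$, $\varepsilon=-1$. Here $d_+=l'-l$ and $d_-=(N-l')-(n-l)$, which are the numbers for $\varepsilon=1$ in the opposite order. Moreover $d_+\le d_-$, because $l'\le N/2$. Each of (i) and (ii) therefore gives $d_+<l$, and (a) follows as before. \qed

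\end{document}
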